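# The homotopy type of Schottky spaces over ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopy type of the Schottky space $\mathcal S_g$ of Poineau and Turchetti, the Berkovich space over $\mathbb Z$ that parametrizes marked Schottky groups of rank $g$ over all complete valued fields. We prove that it is contractible, although the complex Schottky space is not even simply connected.

More precisely, $\mathrm{Out}(F_g)$ acts properly on $\mathcal S_g$, and every finite subgroup has a contractible fixed locus. The quotient of $\mathcal S_g$ by any subgroup deformation retracts onto the corresponding quotient of Culler–Vogtmann's outer space. In particular, the space of unmarked Schottky groups over $\mathbb Z$ has the homotopy type of the moduli space of graphs.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The non-archimedean part. 4. Local structure of Schottky spaces. 5. Degeneration of complex Schottky groups. 6. Comparison with outer space.

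## 1. Introduction

Let $g\geqslant 2$ be an integer and let $F_g$ be the free group of rank $g$. Schottky groups of rank $g$ uniformize compact Riemann surfaces over $\mathbb C$, and Mumford curves over non-archimedean fields. Jérôme Poineau and Daniele Turchetti [PT22] brought the two theories together in one Berkovich space $\mathcal S_g$ over $\mathbb Z$. They proved that it is open in affine space, that it is path-connected, and that it carries an analytic action of $\mathrm{Out}(F_g)$. To our knowledge, nothing more was known about its homotopy type, not even whether it is simply connected. The purpose of this article is to settle this problem.

The fibres of $\mathcal S_g$ have very different topologies. The fundamental group of the complex Schottky space is the twist group of a handlebody, which is not finitely generated [Hej75, McC85]. The non-archimedean fibres map onto the outer space $CV_g$ of Marc Culler and Karen Vogtmann [CV86], which is contractible. Over a trivially valued field, Martin Ulirsch [Uli21] constructed a deformation retraction of a non-archimedean Teichmüller space onto its tropical counterpart.

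We show that the topology of the complex fibre disappears in the total space. For every subgroup $G$ of $\mathrm{Out}(F_g)$, the space $G\backslash CV_g$ is a strong deformation retract of $G\backslash\mathcal S_g$, and the same holds for the fixed loci of finite subgroups (Theorem 6.1). It follows that $\mathcal S_g$ is contractible (Corollary 6.2), and that the space of unmarked Schottky groups has the rational cohomology of $\mathrm{Out}(F_g)$ (Corollary 6.3).

The main step is a canonical degeneration of complex Schottky groups. We stretch the collars of a preferred system of geodesics by a factor $K$, and simultaneously raise the absolute value to the power $1/K$. As $K$ tends to infinity, compact families accumulate only on Schottky groups over non-archimedean fields (Proposition 5.5). We do not prove that these paths converge. Instead, a definability argument in $\mathbb R_{\exp}$ shows that the spaces involved are absolute neighbourhood retracts, so that accumulation is enough.

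Several ingredients have earlier sources. The homotopy of Section 3 is the torus homotopy of Berkovich [Ber99], as used by Thuillier [Thu07] and Ulirsch; we check that it glues over $\mathbb Z$. The choice of geodesics adapts the uncrossing of minimal cuts [GH61, DD89], and is close in spirit to Maskit's planarity theorem [Mas65]. On the complex side, Louis Hainaut and Dan Petersen [HP23] proved that a neighbourhood of the locus of totally degenerate curves is a classifying space for the handlebody group. The links between handlebodies and outer space are developed further in [RSVW25]. These works do not treat the homotopy type of the Berkovich space over $\mathbb Z$.

Section 2 collects notation and classical facts. The non-archimedean part is treated in Section 3. Section 4 proves that the action is proper and studies the local topology. The degeneration is constructed in Section 5, and the main theorem is deduced in Section 6.

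### Further directions

The retractions of Theorem 6.1 are constructed for one subgroup at a time. It would be interesting to have a single explicit equivariant retraction. One may also ask for the homotopy type of the universal Mumford curve of [PT22].

## 2. Preliminaries

We fix a basis $\gamma_1,\dots,\gamma_g$ of $F_g$, and write $\|\gamma\|$ for the cyclically reduced length of $\gamma\in F_g$. The usual absolute value on $\mathbb C$ is denoted by $|\cdot|_\infty$.

### 2.1. Berkovich spaces over ℤ

The spectrum $\mathcal M(\mathbb Z)$ is the union of two closed subsets: the set $B^{\rm na}$ of non-archimedean seminorms, and the segment $\{|\cdot|_\infty^\varepsilon : 0\leqslant\varepsilon\leqslant1\}$. They meet at the trivial absolute value $a_0$. Replacing $|p|$ by $\max(|p|,t)$ for every prime $p$ defines a strong deformation retraction of $B^{\rm na}$ onto $a_0$.

Let $X=\operatorname{Spec}A$ be of finite type over $\mathbb Z$. The space $X^{\rm an}$ of multiplicative seminorms on $A$ is closed in $\mathbb R^A$, and is therefore separable and metrizable. A subset on which a finite set of generators of $A$ is bounded is relatively compact.

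We write $X^{\rm na}$, $X^{\rm hyb}$ and $X_0$ for the parts of $X^{\rm an}$ lying over $B^{\rm na}$, over the segment, and over $a_0$. The last two also make sense for an affine variety over $\mathbb Q$. We have
$$X^{\rm hyb}\setminus X_0=\big(X(\mathbb C)/\text{conjugation}\big)\times(0,1],$$
where $(z,\varepsilon)$ is the seminorm $f\mapsto|f(z)|_\infty^\varepsilon$. The function $\varepsilon$ extends continuously by $0$ on $X_0$.

If a finite group $H$ acts on $X$, then $X^{\rm hyb}/H\to(X/H)^{\rm hyb}$ is a proper continuous bijection, hence a homeomorphism.

### 2.2. Schottky spaces

Set $\mathcal K:=M_{0,2g}\times\mathbb G_m^g$, an affine scheme over $\mathbb Z$. A point $x\in\mathcal K^{\rm an}$ gives distinct *marked points* $\alpha_1,\alpha_1',\dots,\alpha_g,\alpha_g'$ of $\mathbb P^1(\mathscr H(x))$, normalized by $(\alpha_1,\alpha_1',\alpha_2)=(0,\infty,1)$. It also gives non-zero scalars $\beta_1,\dots,\beta_g$.

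Let $\zeta_i$ be the coordinate on $\mathbb P^1$ taking the values $0,\infty,1$ at $\alpha_i,\alpha_i',\alpha_{i+1}$, with indices modulo $g$. Define
$$\rho_x\colon F_g\to \mathrm{PGL}_2(\mathscr H(x)),\qquad \rho_x(\gamma_i)\colon\zeta_i\mapsto\beta_i\zeta_i .$$
The *translation length* $\ell_x(\gamma)\geqslant0$ is the logarithm of the ratio of the absolute values of the eigenvalues of $\rho_x(\gamma)$.

Consider the regular function $t_\gamma:=(\operatorname{tr}^2/\det)(\rho(\gamma))-2$ on $\mathcal K$. We have $\ell_x(\gamma)=\log^+|t_\gamma(x)|$ at non-archimedean points. At a point $(z,\varepsilon)$, the two sides differ by at most $\varepsilon\log2$. Hence $x\mapsto\ell_x(\gamma)$ is continuous on $\mathcal K^{\rm an}$.

A complex representation of $F_g$ is *Schottky* if some basis admits a *Schottky figure*. This consists of $g$ pairs of closed Jordan discs, all disjoint, such that the $i$-th generator maps the exterior of one disc of the $i$-th pair onto the interior of the other. Over a non-archimedean field, a representation is Schottky if and only if $F_g$ acts freely on a locally finite metric subtree of the Berkovich line, with quotient a finite graph [GvdP80].

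**Definition 2.1.** The *Schottky space* $\mathcal S_g$ is the set of $x\in\mathcal K^{\rm an}$ such that $\rho_x$ is Schottky and $|\beta_i(x)|<1$ for all $i$.

We define $\mathcal S^{\rm na}$, $\mathcal S^{\rm hyb}$ and $\mathcal S_0$ as in Section 2.1. We write $\mathcal S(\mathbb C)\subset\mathcal K(\mathbb C)$ for the complex Schottky space. For a complete non-archimedean field $k$, we write $\mathcal S_k$ for the preimage of $\mathcal S_g$ in $\mathcal K_k^{\rm an}$.

**Theorem 2.2** ([PT22])**.** *The set $\mathcal S_g$ is open in $\mathcal K^{\rm an}$. The group $\mathrm{Out}(F_g)$ acts on $\mathcal S_g$, and compatibly on each $\mathcal S_k$, by analytic automorphisms over the base. The representation $\rho_{\varphi x}$ is conjugate to $\rho_x\circ\varphi^{-1}$.*

**Lemma 2.3.** *Let $x\in\mathcal K^{\rm na}$. If there is $c>0$ such that $\ell_x(\gamma)\geqslant c$ for all $\gamma\ne1$, then $\rho_x$ is Schottky.*

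*Proof.* Let $T_1$ be the finite tree spanned by the Gauss point and its images under the generators. The union of the translates of $T_1$ is an invariant subtree. The orbit of any point $q$ of this subtree is $c$-separated, so only finitely many of its points lie within $c/4$ of the compact set $T_1$. Hence only finitely many translates of $T_1$ come within $c/4$ of $q$. The subtree is thus locally finite, and the quotient is a finite graph. ∎

### 2.3. Outer space

We denote by $CV_g$ the unprojectivized outer space. Its points are the finite connected metric graphs with all vertices of valence at least $3$, together with an outer isomorphism between $F_g$ and the fundamental group. It is contractible [CV86], and so is the fixed locus of each finite subgroup of $\mathrm{Out}(F_g)$ [KV93, Whi93].

Let $T$ be a metric tree with $2g$ infinite legs labelled $1,1',\dots,g,g'$, and with all vertices of valence at least $3$. Let $\delta_i(T)$ be the distance between the vertices carrying the legs $i$ and $i'$. Given numbers $\ell_i>\delta_i(T)$, replace these two legs by one edge of length $\ell_i-\delta_i(T)$. This identifies the space $\mathcal P$ of such pairs $(T,\ell)$ with an open subset of $CV_g$, the star of the standard rose. The translates of $\mathcal P$ cover $CV_g$.

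For a non-archimedean Schottky point $x$, let $\tau(x)\in CV_g$ be the quotient of the minimal invariant subtree. The map $\tau$ is equivariant. For any non-archimedean point $x$ of $\mathcal K^{\rm an}$, let $T_x$ be the tree spanned by the marked points.

We use Gerritzen's criterion for Schottky bases in the following form [Ger74, GvdP80]. A point $x$ lies in $\tau^{-1}(\mathcal P)$ if and only if
$$-\log|\beta_i(x)|>\delta_i(T_x)\qquad\text{for all } i, \tag{E1}$$
and in this case $\tau(x)=\big(T_x,(-\log|\beta_i(x)|)_i\big)$.

### 2.4. Riemann surfaces

For $z\in\mathcal S(\mathbb C)$, let $\Lambda_z$ be the limit set, $\Omega_z$ its complement, and $X_z=\Omega_z/F_g$ the associated compact surface. Both $\Omega_z$ and $X_z$ carry their hyperbolic metrics. The modulus of $\{1<|\zeta|_\infty<R\}$ is $(\log R)/2\pi$. We need five classical facts.

- **(R1)** If $X_z$ contains an essential annulus of modulus $m$, then the corresponding geodesic has length at most $\pi/m$. This is the Schwarz lemma.
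- **(R2)** Disjoint simple closed geodesics of $X_z$ have disjoint standard collars [Bus92, Chapter 4]. The collar of a geodesic of length $L$ has modulus $\frac2L\arctan\big(1/\sinh(L/2)\big)$.
- **(R3)** Let $0<|\beta|_\infty<1$. Let $A_1,\dots,A_m$ be annuli separating $0$ from $\infty$, such that the sets $\beta^jA_i$ are pairwise disjoint. Then $-\log|\beta|_\infty\geqslant2\pi\sum_i\operatorname{mod}A_i$. This is Grötzsch's inequality in the torus $\mathbb C^\times/\beta^{\mathbb Z}$.
- **(R4)** A $K$-quasiconformal homeomorphism $f$ of the sphere fixing $0,1,\infty$ satisfies $|f(\lambda)|_\infty\leqslant\big(16(1+|\lambda|_\infty)\big)^K$ [Aga68, AVV97].
- **(R5)** Teichmüller space is a covering space of $\mathcal S(\mathbb C)$ [Hej75]. Locally in $z$, we may therefore represent the surfaces $X_z$ by hyperbolic metrics on a fixed surface, varying continuously in the $C^\infty$ topology. Then $\Omega_z$ is a fixed covering of this surface, and $\Lambda_z$ is its set of ends.

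### 2.5. Absolute neighbourhood retracts

All spaces in this subsection are separable and metrizable. We refer to [Hu65] for the following facts about absolute neighbourhood retracts (ANRs).

Being an ANR is a local property. A finite-dimensional space that is locally $m$-connected for every $m$ is an ANR.

Let $Y_0$ be a closed ANR in an ANR $Y$. Then some neighbourhood of $Y_0$ can be deformed into $Y_0$ inside $Y$, keeping $Y_0$ fixed. If moreover the inclusion is a weak homotopy equivalence, then $Y_0$ is a strong deformation retract of $Y$.

## 3. The non-archimedean part

In this section, $B$ is either $B^{\rm na}$ or $\mathcal M(k)$, for a complete non-archimedean field $k$. Accordingly, $R$ is $\mathbb Z$ or $k$. We write $\mathcal K_B$ and $\mathcal S_B$ for the corresponding spaces over $B$.

### 3.1. Charts

Let $\theta$ be a trivalent tree whose legs are labelled by the marked points. Root it at $\alpha_1'=\infty$, and order the two branches below each vertex. For a vertex $v$, let $z_v$ be the difference between the first marked points of its two branches. For a bounded edge $e$ going down from $v$ to $w$, set $u_e:=z_w/z_v$.

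If the paths from two finite marked points $a,b$ to the root meet at $v$, then
$$a-b=\pm z_v\,Q_{ab}(u),$$
where $Q_{ab}$ is an integral polynomial in the $u_e$ with constant term $1$. Let $Q$ be the product of the $Q_{ab}$. Denote the functions $u_e$ and $\beta_i$ by $u_1,\dots,u_n$, where $n=3g-3$. They identify $\mathcal K$ with the open subscheme of $\mathbb G_m^n$ where $Q$ is invertible.

Let $\mathcal K_\theta\subset\mathcal K_B$ be the closed subset where $|Q|=1$ and $|u_e|\leqslant1$ for all $e$. It consists of the points $x$ for which $T_x$ is a contraction of $\theta$, and the edge $e$ then has length $-\log|u_e(x)|$. The finitely many sets $\mathcal K_\theta$ cover $\mathcal K_B$. It follows from (E1) that $\mathcal U:=\tau^{-1}(\mathcal P)$ is open and that $\tau$ is continuous.

**Definition 3.1.** A *chart* of $\mathcal S_B$ is a set $\varphi^{-1}(\mathcal U\cap\mathcal K_\theta)$, with $\varphi\in\mathrm{Out}(F_g)$, together with the coordinates $u_j\circ\varphi$.

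Each chart is the preimage under $\tau$ of a subset of $CV_g$.

### 3.2. The retraction

Fix a chart with coordinates $u$. For $f\in R[u]$, write
$$f\big(u_1(1+W_1),\dots,u_n(1+W_n)\big)=\sum_If_I(u)W^I .$$
For $x$ in the chart and $t\in[0,1]$, define a multiplicative seminorm $h_t(x)$ by
$$|f(h_t(x))|:=\max_I|f_I(x)|\,t^{|I|}. \tag{E2}$$

It depends continuously on $(t,x)$, it is non-decreasing in $t$, and $h_0(x)=x$. The values $|u_j|$ do not depend on $t$, and $|Q|$ remains equal to $1$. Hence $h_t(x)$ stays in the chart, in the same fibre of $\tau$.

The point $h_1(x)$ is the monomial seminorm
$$\sum c_Iu^I\mapsto\max_I|c_I(x)|\,|u(x)|^I.$$
It depends only on $\tau(x)$ and on the image of $x$ in $B$. By monotonicity, monomial points are fixed by every $h_t$.

**Lemma 3.2.** *The point $h_t(x)$ does not depend on the chart containing $x$.*

*Proof.* By continuity, we may assume $0<t<1$. Set $k':=\mathscr H(x)$, and let $\tilde x\in\mathcal S_{k'}$ be the canonical rational point above $x$. For a chart with coordinates $u$, consider the closed polydisc
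$$P_t:=\{|u_j/u_j(\tilde x)-1|\leqslant t\ \text{ for all } j\}$$
over $k'$. The functions $|u_j|$ and $|Q|$ are constant on $P_t$, so $P_t\subset\mathcal S_{k'}$. By (E2), $h_t(x)$ is the image of the Shilov point of $P_t$.

Let $u'$ be the coordinates of a second chart containing $x$, with polydiscs $P'_t$. By Theorem 2.2, $u_j'$ is an invertible analytic function on the open unit polydisc $\bigcup_{t<1}P_t$. Therefore $u'_j/u_j'(\tilde x)-1$ is a power series in $W$ with no constant term and with coefficients of absolute value at most $1$. This gives $P_t\subset P'_t$. By symmetry the two polydiscs are equal, and so are their Shilov points. ∎

**Theorem 3.3.** *The natural map $\mathcal S_B\to CV_g\times B$ has a continuous equivariant section $\sigma$. The homotopy $h$ is an equivariant strong deformation retraction of $\mathcal S_B$ onto the image of $\sigma$, and it preserves the fibres over $B$. In particular, $\mathcal S_k$ is contractible for every complete non-archimedean field $k$.*

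*Proof.* The translates of $\mathcal U$ form an open cover of $\mathcal S_B$, and each is a finite union of relatively closed charts. By Lemma 3.2, $h$ is therefore well defined and continuous. It is equivariant because the group permutes the charts.

In each chart, the monomial seminorms define a continuous section, whose value at the image of $x$ is $h_1(x)$. Since $h_1$ does not depend on the chart, these sections glue. ∎

## 4. Local structure of Schottky spaces

### 4.1. Separating annuli

**Lemma 4.1.** *Let $Z\subset\mathcal S_g$ be compact. There exists $c>0$ with the following properties:*

*i) $\ell_x(\gamma)\geqslant c\|\gamma\|$ for all $x\in Z$ and $\gamma\in F_g$;*

*ii) for each archimedean point $(z,\varepsilon)\in Z$, any two distinct points of $\Lambda_z$ are separated by a simple closed geodesic of $\Omega_z$ of length at most $\varepsilon/c$.*

*Proof.* It suffices to work near a point $x_0$. We may change the basis of $F_g$, as this changes $\|\cdot\|$ by a bounded factor.

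At archimedean points, we will find a Schottky figure for the basis whose $g$ curves in $X_z$ are homotopic to the cores of disjoint annuli of modulus at least $c'/\varepsilon$. Here $c'>0$ is independent of the point. This suffices. Indeed, the lifts of these annuli that separate the fixed points of $\gamma\neq1$ form $\|\gamma\|$ orbits under $\gamma$, so (R3) gives i). Any two limit points are separated by a lift of one of the curves, so (R1) gives ii).

**Case 1:** $x_0$ is archimedean. Choose a Schottky figure at $x_0$, and disjoint annuli around its curves. By (R5), their moduli stay bounded below near $x_0$, and so does $\varepsilon$.

**Case 2:** $x_0$ is non-archimedean. We may assume that (E1) holds at $x_0$. Then there are $c_0>0$ and $0<r_i<r_i'$ such that
$$e^{c_0}r_i<|\zeta_i(\alpha)|<e^{-c_0}r_i'\quad\text{and}\quad|\beta_i|<e^{-c_0}r_i/r_i' \tag{E3}$$
for each $i$ and each marked point $\alpha\ne\alpha_i,\alpha_i'$. These inequalities persist on a neighbourhood of $x_0$. At its non-archimedean points, the $g$ edges of $\tau(x)$ outside the bounded part of $T_x$ have length greater than $c_0$, which proves i).

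Let $(z,\varepsilon)$ be an archimedean point of the neighbourhood. After shrinking the latter, we have $\lambda:=e^{-c_0/\varepsilon}\leqslant1/3$. We claim that the $2g$ discs
$$D_i:=\{|\zeta_i|_\infty^\varepsilon\leqslant r_i\},\qquad D_i':=\{|\zeta_i|^\varepsilon_\infty\geqslant r_i'\}$$
are disjoint. For $q\in D_i$ and $j\ne i$, we have
$$\frac{\zeta_j(q)}{\zeta_j(\alpha_i)}=\frac{1-\zeta_i(q)/\zeta_i(\alpha_j)}{1-\zeta_i(q)/\zeta_i(\alpha'_j)} .$$
By (E3), the right-hand side has absolute value between $1/2$ and $2$. If $q$ were in $D_j\cup D_j'$, the left-hand side would have absolute value less than $\lambda$ or greater than $1/\lambda$. The case $q\in D_i'$ is symmetric, and the claim follows.

Set $D_i'':=\{|\zeta_i|_\infty^\varepsilon\leqslant|\beta_i|_\infty^\varepsilon r_i'\}\subset D_i$. The pairs $(D_i',D_i'')$ form a Schottky figure. The annuli $\mathring D_i\setminus D_i''$ are disjoint, lie in its fundamental domain, and have modulus at least $c_0/2\pi\varepsilon$. ∎

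**Corollary 4.2.** *The action of $\mathrm{Out}(F_g)$ on $\mathcal S_g$ is proper.*

*Proof.* Let $Z$ be compact, and suppose that $x$ and $\varphi x$ lie in $Z$. Then
$$c\,\|\varphi^{-1}\gamma\|\leqslant\ell_x(\varphi^{-1}\gamma)=\ell_{\varphi x}(\gamma).$$
By continuity, the right-hand side is bounded in terms of $Z$ when $\gamma$ has word length at most $2$. Only finitely many outer automorphisms send all these words to conjugacy classes of bounded length (see [CV86]). ∎

### 4.2. Local connectedness

We begin with a criterion of a kind that is standard in shape theory. We say that $C$ is *contractible in* $O$ if $C\subset O$ and the inclusion is null-homotopic.

**Lemma 4.3.** *Let $Y$ be a locally compact closed subset of $E:=\mathbb R^{\mathbb N}$. Suppose that, for each $y\in Y$ and each open neighbourhood $O$ of $y$ in $E$, there is a compact neighbourhood $C$ of $y$ in $Y$ that is contractible in $O\cap N$ for every open set $N\supset Y$. Then $Y$ is locally $m$-connected for every $m$.*

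*Proof.* If a compact set is contractible in an open subset of $E$, then so is one of its neighbourhoods in $E$. Indeed, by Tietze's theorem, the contraction extends to a homotopy $E\times[0,1]\to E$ from the identity to a constant map.

Fix a complete metric on $E$, and let $N_\eta$ be the open $\eta$-neighbourhood of $Y$. Let $y_0\in Y$, and choose $R>0$ such that $Y\cap\overline B(y_0,3R)$ is compact. Cover this set by the interiors of finitely many sets $C$, and take a Lebesgue number. This gives the following statement, in which $\delta$ does not depend on $\eta$.

(a) *For each $r>0$ there is $\delta>0$ with this property. For each $\eta>0$ there is $\eta'>0$ such that every subset of $N_{\eta'}\cap B(y_0,2R)$ of diameter less than $\delta$ is contractible in a subset of $N_\eta$ of diameter less than $r$.*

Let $D$ be the ball of dimension $m+1$. We deduce a second statement.

(b) *For each $r\in(0,R)$ there is $\delta(r)\in(0,r)$ with this property. Let $f\colon D\to N_{\delta(r)}\cap B(y_0,R)$ be continuous with $f(\partial D)\subset Y$, and let $\eta>0$. Then there is a continuous map $f'\colon D\to N_\eta$, equal to $f$ on $\partial D$ and at distance less than $r$ from $f$.*

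To prove it, choose $r_0<\dots<r_{m+1}=r/2$ such that $2r_{j-1}$ is less than the number $\delta$ attached to $r_j$ by (a). Set $\delta(r):=r_0/3$. Given $\eta$, set $\eta_{m+1}:=\eta$, and let $\eta_{j-1}\leqslant\eta_j$ be a number $\eta'$ attached to $(r_j,\eta_j)$.

Triangulate $D$ so that the image of each simplex under $f$ has diameter less than $r_0/3$. Let $f'$ send each interior vertex $v$ to a point of $Y$ within $r_0/3$ of $f(v)$. For $j=1,\dots,m+1$ in turn, (a) extends $f'$ over each $j$-simplex not contained in $\partial D$, with image in $N_{\eta_j}$ and of diameter less than $r_j$. This proves (b).

Now let $r<R/2$. By (a), every map $\partial D\to Y$ with image close enough to $y_0$ extends to a map $D\to N_{\delta(r/2)}\cap B(y_0,r)$. Apply (b) repeatedly, with radius $r/2^j$ and $\eta=\delta(r/2^{j+1})$ at step $j\geqslant1$. The resulting maps converge uniformly to an extension with values in $Y\cap B(y_0,2r)$. ∎

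**Proposition 4.4.** *Let $X$ be an affine variety over $\mathbb Q$ with an action of a finite group $H$. Then the fixed loci $(X_0)^H$ and $(X^{\rm hyb})^H$ are ANRs.*

*Proof.* Set $Y:=(X^{\rm hyb})^H$ and $Y_0:=(X_0)^H$. The space $X_0$ embeds in a Euclidean space [HLP14], and $Y\setminus Y_0$ is a semi-algebraic set. By the countable sum theorem, $Y$ is finite-dimensional.

**Step 1:** *$Y_0$ is locally contractible.* We use the theorem of Hrushovski and Loeser [HL16, Theorem 11.1.1 and Chapter 14], over the trivially valued field $\mathbb Q$. Let $V\subset X_0$ be an $H$-stable set defined by finitely many inequalities $a<|f|<b$. Their theorem provides an equivariant strong deformation retraction $(r_t)$ of $V$, with $r_1\circ r_t=r_1$. Its image $\Upsilon$ is homeomorphic to a semi-algebraic set, on which $H$ acts semi-algebraically.

Such sets $V$ form a basis of neighbourhoods of any $y\in Y_0$. The preimage in $V^H$ of a contractible neighbourhood of $r_1(y)$ in $\Upsilon^H$ is a contractible neighbourhood of $y$ in $Y_0$. Hence $Y_0$ is an ANR.

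**Step 2:** *$Y$ satisfies the hypothesis of Lemma 4.3.* We take $E=\mathbb R^{\mathcal O(X)}$. The hypothesis is clear at points of $Y\setminus Y_0$, so let $y\in Y_0$, and let $O$ be an open neighbourhood of $y$ in $E$. By Step 1, there is a compact neighbourhood
$$C':=\{x\in Y: a_j\leqslant|f_j(x)|\leqslant b_j,\ 1\leqslant j\leqslant l\}\subset O$$
of $y$ such that $C'\cap Y_0$ is contractible in $O\cap Y_0$.

The set $C'\setminus Y_0$ is cut out by the inequalities $a_j\leqslant|f_j(z)|_\infty^\varepsilon\leqslant b_j$. It is therefore definable in the o-minimal structure $\mathbb R_{\exp}$ [Wil96]. By definable triviality [vdD98, Chapter 9], there is $\varepsilon_0>0$ such that the function $\varepsilon$ on $C'\setminus Y_0$ is a trivial fibration over $(0,\varepsilon_0]$. Set $C:=C'\cap\{\varepsilon\leqslant\varepsilon_0\}$. For every $\varepsilon_1\in(0,\varepsilon_0]$, the trivialization gives a strong deformation retraction of $C$ onto $C\cap\{\varepsilon\leqslant\varepsilon_1\}$.

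Let $N\supset Y$ be open. The compact set $C\cap Y_0$ is contractible in $O\cap N$, hence so is one of its neighbourhoods. By compactness, this neighbourhood contains $C\cap\{\varepsilon\leqslant\varepsilon_1\}$ for small $\varepsilon_1$. Thus $C$ is contractible in $O\cap N$. Lemma 4.3 now shows that $Y$ is an ANR. ∎

**Corollary 4.5.** *Let $G$ and $H$ be subgroups of $\mathrm{Out}(F_g)$, with $H$ finite. Then $G\backslash\mathcal S^{\rm hyb}$, $G\backslash\mathcal S_0$, $(\mathcal S^{\rm hyb})^H$ and $(\mathcal S_0)^H$ are ANRs.*

*Proof.* Let $\mathfrak X:=\mathrm{PGL}_2^g/\!/\mathrm{PGL}_2$ be the character variety over $\mathbb Q$. It is affine and normal of dimension $3g-3$, and $\mathrm{Out}(F_g)$ acts on it algebraically.

Let $\mathcal K'\subset\mathcal K_{\mathbb Q}$ be the open set where all $\beta_i\neq1$. The group $\Delta:=(\mathbb Z/2)^g$ acts on it through the involutions
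$$(\alpha_i,\alpha_i',\beta_i)\mapsto(\alpha_i',\alpha_i,\beta_i^{-1}).$$
The representations parametrized by $\mathcal K'$ fix no point of $\mathbb P^1$, so their characters determine them up to conjugacy. Thus $\mathcal K'/\Delta\to\mathfrak X$ is injective on geometric points. By Zariski's main theorem, it is an open immersion.

The open subset $\mathcal S^{\rm hyb}$ of $(\mathcal K')^{\rm hyb}$ is disjoint from its non-trivial $\Delta$-translates. Hence $\mathcal S^{\rm hyb}\to\mathfrak X^{\rm hyb}$ is an equivariant open embedding. Proposition 4.4 gives the result for the fixed loci.

By Corollary 4.2, $G\backslash\mathcal S^{\rm hyb}$ is locally compact, Hausdorff and second countable, hence metrizable. Near the image of a point with stabilizer $G_x$, it is homeomorphic to an open subset of $(\mathfrak X/G_x)^{\rm hyb}$, compatibly with $\varepsilon$. We conclude by applying Proposition 4.4 to $\mathfrak X/G_x$ and the trivial group. ∎

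## 5. Degeneration of complex Schottky groups

### 5.1. Minimal geodesics

Fix $z\in\mathcal S(\mathbb C)$. In this section, a *geodesic* is a simple closed geodesic $\kappa$ of $\Omega_z$, and $L(\kappa)$ is its length. Each geodesic is a Jordan curve in the sphere, with limit points on both sides. Only finitely many geodesics of bounded length meet a given compact subset of $\Omega_z$. As $X_z$ is compact, the geodesics of bounded length form finitely many orbits under $F_g$.

For distinct $a,b\in\Lambda_z$, let $m(a,b)$ be the least length of a geodesic separating $a$ from $b$. By Lemma 4.1, the function $m$ is bounded, so it takes finitely many values. Let $M(z)$ be its maximum.

**Definition 5.1.** A geodesic $\kappa$ is *minimal* if it separates two points $a,b\in\Lambda_z$ with $L(\kappa)=m(a,b)$.

**Lemma 5.2.** *Two distinct minimal geodesics are disjoint.*

*Proof.* Let $\kappa$ be minimal for $(a,b)$ and $\kappa'$ minimal for $(a',b')$, with lengths $L$ and $L'$. Suppose that they meet. They then cross transversally.

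Let $A_1,A_2$ be the two sides of $\kappa$, and $A_1',A_2'$ those of $\kappa'$. Arrange the four regions $A_i\cap A_j'$ in a $2\times2$ array. The boundary of each region is a finite disjoint union of piecewise geodesic Jordan curves, each of which has a corner. The perimeters of two diagonally opposite regions add up to $L+L'$.

Consider a region containing $a$ or $b$. It contains only one of them, so one of its boundary curves separates $a$ from $b$. The geodesic isotopic to this curve also separates them, and it is strictly shorter. Hence the region has perimeter greater than $L$. Similarly, a region containing $a'$ or $b'$ has perimeter greater than $L'$. Regions of these two kinds therefore cannot be opposite.

The points $a,b$ lie in different rows of the array, and $a',b'$ lie in different columns. The only remaining possibility is that $a,b$ occupy one diagonal and $a',b'$ the other. Then $L+L'>2L$ and $L+L'>2L'$, a contradiction. ∎

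The set of minimal geodesics jumps when $z$ varies, so we replace it by a system of weights. For a geodesic $\kappa$, set
$$d(\kappa):=\log L(\kappa)-\log\max\{m(a,b):\kappa\text{ separates }a\text{ from }b\},$$
$$d^*(\kappa):=\min\big(1,\ \inf\{d(\kappa'):\kappa'\text{ crosses }\kappa\}\big).$$

We have $d(\kappa)\geqslant0$, with equality exactly when $\kappa$ is minimal. In that case $d^*(\kappa)>0$. Indeed, the geodesics $\kappa'$ crossing $\kappa$ with $d(\kappa')<1$ have length less than $eM(z)$. They are thus finite in number, and none is minimal by Lemma 5.2. We may therefore define
$$\omega(\kappa):=\max\left(0,\ \frac{d^*(\kappa)-d(\kappa)}{d^*(\kappa)+d(\kappa)}\right)\in[0,1].$$

**Lemma 5.3.** *Minimal geodesics have weight $1$. The geodesics of positive weight have length less than $eM(z)$. They are the lifts of finitely many disjoint simple closed geodesics of $X_z$, and each maps isometrically onto its image.*

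*Proof.* The first two assertions follow from the definitions. If two geodesics of positive weight crossed, we would have $d(\kappa)<d(\kappa')<d(\kappa)$. They therefore form an $F_g$-invariant family of disjoint curves. The stabilizer of each curve is finite, hence trivial. ∎

### 5.2. Stretching

Let $K\geqslant1$. For each geodesic $\kappa$ of positive weight, consider the lift along $\kappa$ of the standard collar of its image in $X_z$. By (R2), these annuli are disjoint. Identify each of them conformally with a round annulus centred at $0$. Put on it the Beltrami coefficient of the map
$$re^{i\vartheta}\mapsto r^{K_\kappa}e^{i\vartheta},\qquad K_\kappa:=K^{\omega(\kappa)} .$$
This coefficient does not depend on the identification. Extending it by zero, we obtain an $F_g$-invariant Beltrami coefficient on the sphere.

A solution of the Beltrami equation [AB60] is $K$-quasiconformal, and it conjugates $\rho_z$ to a Schottky representation. Let $\Phi_K(z)\in\mathcal S(\mathbb C)$ be the corresponding point. The solution multiplies the modulus of the collar of each minimal geodesic by $K$.

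**Lemma 5.4.** *The map $(K,z)\mapsto\Phi_K(z)$ is continuous, and $\Phi_1$ is the identity. Each $\Phi_K$ commutes with $\mathrm{Out}(F_g)$ and with complex conjugation.*

*Proof.* The construction uses neither the marking nor the orientation, so only continuity needs a proof.

Use (R5) near a given point. Geodesics are then indexed by isotopy classes of curves in a fixed surface. Crossing and separation of ends depend only on these classes. The functions $\log L(\kappa)$ are equicontinuous in $z$, so $d(\kappa)$, $d^*(\kappa)$ and $\omega(\kappa)$ are continuous.

By the length bound in Lemma 5.3, only finitely many classes of curves in the compact surface have non-zero weight near the given point. Their geodesics and collars vary continuously. Along a convergent sequence of pairs $(K,z)$, the stretched conformal structures thus have bounded dilatation and converge almost everywhere. By the convergence theorem for the Beltrami equation [AB60], the associated points of $\mathcal S(\mathbb C)$ converge. ∎

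For $s\in(0,1]$, define $\Psi_s\colon\mathcal S^{\rm hyb}\to\mathcal S^{\rm hyb}$ by
$$\Psi_s(x):=\begin{cases}(\Phi_{\varepsilon/s}(z),\,s)&\text{if }x=(z,\varepsilon)\text{ with }\varepsilon\geqslant s,\\ x&\text{if }\varepsilon(x)\leqslant s.\end{cases}$$
This map is equivariant, and it is continuous in $(s,x)\in(0,1]\times\mathcal S^{\rm hyb}$. It fixes $\mathcal S_0$ pointwise, and $\Psi_1$ is the identity.

**Proposition 5.5.** *Let $Z\subset\mathcal S^{\rm hyb}$ be compact, and let $V$ be a neighbourhood of $\mathcal S_0$ in $\mathcal S^{\rm hyb}$. Then $\Psi_s(Z)\subset V$ for all sufficiently small $s$.*

*Proof.* Let $s_n\to0$ and $x_n\in Z$. It suffices to show that a subsequence of $y_n:=\Psi_{s_n}(x_n)$ converges to a point of $\mathcal S_0$. This is clear if $\varepsilon(x_n)\leqslant s_n$ for infinitely many $n$. We may thus assume that $x_n=(z_n,\varepsilon_n)$ with $K_n:=\varepsilon_n/s_n\geqslant1$.

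**Step 1:** *A subsequence converges in $\mathcal K^{\rm hyb}$.* The ring $\mathcal O(\mathcal K)$ is generated by the cross-ratios of the marked points and by the functions
$$\beta_i^{\pm1}=\zeta_i\big(\rho(\gamma_i^{\pm1})\alpha_{i+1}\big).$$
Each of these generators $\lambda$ is a cross-ratio of four limit points. The $K_n$-quasiconformal conjugacy carries these four points to the corresponding ones for $\Phi_{K_n}(z_n)$. By (R4) and the equality $K_ns_n=\varepsilon_n\leqslant1$, we get
$$|\lambda(y_n)|\leqslant\big(16(1+|\lambda(z_n)|_\infty)\big)^{\varepsilon_n}\leqslant16\,(1+|\lambda(x_n)|).$$
The right-hand side is bounded because $Z$ is compact. After passing to a subsequence, $y_n$ converges to a point $y$. Since $s_n\to0$, we have $y\in\mathcal K_0$.

**Step 2:** *The limit is a Schottky point.* By Lemma 4.1, we have $M(z_n)\leqslant\varepsilon_n/c\leqslant1/c$. By (R2), there is $c'>0$, depending only on $Z$, such that every minimal geodesic of $z_n$ has a collar of modulus at least $c'/\varepsilon_n$.

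Let $\gamma\neq1$. The two fixed points of $\rho_{z_n}(\gamma)$ are separated by a minimal geodesic. After stretching, its collar has modulus at least $K_nc'/\varepsilon_n=c'/s_n$, and it is disjoint from its non-trivial translates. By (R3),
$$\ell_{y_n}(\gamma)\geqslant s_n\cdot2\pi\, c'/s_n=2\pi c' .$$
Passing to the limit gives $\ell_y(\gamma)\geqslant2\pi c'$ for every $\gamma\ne1$, and also $|\beta_i(y)|\leqslant e^{-2\pi c'}<1$. By Lemma 2.3, $y$ belongs to $\mathcal S_0$. ∎

## 6. Comparison with outer space

We identify $CV_g$ with the subset $\sigma(CV_g\times\{a_0\})$ of $\mathcal S_0$.

**Theorem 6.1.** *Let $g\geqslant2$.*

*i) For every subgroup $G$ of $\mathrm{Out}(F_g)$, the space $G\backslash CV_g$ is a strong deformation retract of $G\backslash\mathcal S_g$.*

*ii) For every finite subgroup $H$ of $\mathrm{Out}(F_g)$, the space $(CV_g)^H$ is a strong deformation retract of $(\mathcal S_g)^H$.*

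*The same statements hold with $\mathcal S^{\rm hyb}$ in place of $\mathcal S_g$.*

*Proof.* Let $Y$ be $G\backslash\mathcal S_g$ in case i), and $(\mathcal S_g)^H$ in case ii). It is the union of two closed subsets $Y^{\rm hyb}$ and $Y^{\rm na}$, which meet along $Y_0$. The equivariant homotopies $\Psi$ and $h$ induce homotopies on $Y^{\rm hyb}$ and $Y^{\rm na}$.

**Step 1:** *$Y_0$ is a strong deformation retract of $Y^{\rm hyb}$.* Both spaces are ANRs by Corollary 4.5. Choose a neighbourhood $V$ of $Y_0$ that can be deformed into $Y_0$ inside $Y^{\rm hyb}$, keeping $Y_0$ fixed.

Let $D$ be a closed ball of any dimension, and let $f\colon(D,\partial D)\to(Y^{\rm hyb},Y_0)$ be continuous. In case ii), $f(D)$ is a compact subset of $\mathcal S^{\rm hyb}$. In case i), it lies in the image of such a subset, because $\mathcal S^{\rm hyb}$ is locally compact and the quotient map is open.

By Proposition 5.5, $\Psi_s\circ f$ takes values in $V$ for small $s$. Hence $f$ is homotopic, relative to $\partial D$, to a map into $Y_0$. The inclusion $Y_0\subset Y^{\rm hyb}$ is therefore a weak homotopy equivalence, and Section 2.5 applies.

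**Step 2:** *Conclusion.* Extend the deformation of Step 1 by the identity on $Y^{\rm na}$. This retracts $Y$ onto $Y^{\rm na}$. Next apply the homotopy $h$ of Theorem 3.3. It retracts $Y^{\rm na}$ onto $(G\backslash CV_g)\times B^{\rm na}$ in case i), and onto $(CV_g)^H\times B^{\rm na}$ in case ii). Finally, contract $B^{\rm na}$ onto $a_0$.

For $Y^{\rm hyb}$, follow Step 1 by the restriction of $h$ to $Y_0$. ∎

**Corollary 6.2.** *The spaces $\mathcal S_g$ and $\mathcal S^{\rm hyb}$ are contractible. The group $\mathrm{Out}(F_g)$ acts properly on them, and the fixed locus of every finite subgroup is non-empty and contractible.*

*Proof.* Combine Theorem 6.1 and Corollary 4.2 with the properties of outer space recalled in Section 2.3. ∎

**Corollary 6.3.** *The space $\mathrm{Out}(F_g)\backslash\mathcal S_g$ of unmarked Schottky groups over $\mathbb Z$ is homotopy equivalent to the moduli space of metric graphs of rank $g$. It has the homotopy type of a finite complex of dimension at most $2g-3$, and*
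$$H^*\big(\mathrm{Out}(F_g)\backslash\mathcal S_g,\ \mathbb Q\big)\simeq H^*\big(\mathrm{Out}(F_g),\ \mathbb Q\big).$$

*Proof.* The first assertion is Theorem 6.1 with $G=\mathrm{Out}(F_g)$. By [CV86], outer space retracts equivariantly onto a contractible simplicial complex of dimension $2g-3$. The group acts on this complex with finite stabilizers and compact quotient, which gives the other assertions. ∎
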